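# Strong immunity and positive density: the exact Turing degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astor constructed, for each $\varepsilon>0$, a $\Delta^0_2$ strongly hyperhyperimmune set of upper density at least $1-\varepsilon$. We determine the degrees of strongly hyperhyperimmune sets of this density: they are exactly the PA degrees that compute a strongly hyperimmune set. Below $\mathbf 0'$ these are the high PA degrees. In every other degree, strong hyperhyperimmunity implies intrinsic density $0$. We also obtain the corresponding classifications for strongly hyperimmune and hyperhyperimmune sets, show that the density hypothesis is sharp, and complete Astor's implication diagram for co-c.e. sets.

## 1. Introduction

Write $\rho_n(A)=|A\cap[0,n)|/n$ and $\overline\rho(A)=\limsup_n\rho_n(A)$. A set $A$ has *intrinsic density $0$* if $\overline\rho(\pi(A))=0$ for every computable permutation $\pi$.

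A uniformly c.e. sequence of disjoint sets is the sequence of fibres $\psi^{-1}(i)$ of a partial computable function $\psi$. The usual definitions can therefore be stated as follows. An infinite set $A$ is

- *strongly hyperhyperimmune* (shh-immune) if $\psi(A)\ne\omega$ for every partial computable $\psi$;
- *strongly hyperimmune* (sh-immune) if this holds for every total computable $\psi$;
- *hyperhyperimmune* (hh-immune) if this holds for every finite-to-one partial computable $\psi$.

An infinite set is *cohesive* (*r-cohesive*) if no c.e. (computable) set splits it into two infinite parts. Cohesive sets are shh-immune.

A degree $\mathbf a$ is *high* if $\mathbf a'\ge\mathbf 0''$. It is *$\mathbf 0'$-dominated* if every $\mathbf a$-computable function is majorized by a $\mathbf 0'$-computable function. Let $\mathbf S$ be the class of degrees that compute an sh-immune set.

### Previous results

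Downey, Jockusch and Schupp [DJS] showed that shh-immune sets can have upper density arbitrarily close to $1$, but not equal to $1$. Astor [A1, §3] strengthened the existence result:

> For every $\varepsilon>0$ there is a $\Delta^0_2$ shh-immune set of upper density at least $1-\varepsilon$.

This was the main construction in his placement of intrinsic density $0$ in the immunity hierarchy, for general and for $\Delta^0_2$ sets. To my knowledge it is the best previous result on the degrees of such sets.

Astor left the co-c.e. case open. He later proved that the infinite sets of intrinsic density $0$ occupy exactly the high or DNC degrees, and deduced that a co-c.e. hyperimmune set can have upper density $1$ [A2]. Justin Miller [Mi] gave a direct construction. Those results do not decide whether co-c.e. sh-immune sets have intrinsic density $0$, or whether infinite co-c.e. sets of intrinsic density $0$ are hyperimmune.

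Without any density requirement, Jockusch and Stephan [JSt] proved that sh-immune and shh-immune sets have the same degrees, and characterized the jumps of these degrees.

### New results

**Theorem 1.** Let $\mathcal P$ be one of the properties in the table. For every degree $\mathbf a$ the following are equivalent.

1. For every $\varepsilon>0$, $\mathbf a$ contains a set with property $\mathcal P$ and upper density at least $1-\varepsilon$.
2. $\mathbf a$ computes a set with property $\mathcal P$ that does not have intrinsic density $0$.
3. $\mathbf a$ satisfies the corresponding condition in the table.

| $\mathcal P$ | Condition on $\mathbf a$ |
|---|---|
| shh-immune | $\mathbf a$ is a PA degree in $\mathbf S$ |
| sh-immune | $\mathbf a$ is a PA degree in $\mathbf S$, or $\mathbf a$ is high |
| hh-immune | $\mathbf a$ is a PA degree in $\mathbf S$, or $\mathbf a$ is not $\mathbf 0'$-dominated |

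Moreover, $\mathbf a$ contains an hh-immune set of upper density $1$ if and only if $\mathbf a$ is not $\mathbf 0'$-dominated.

**Corollary 2.** Fix $0<\varepsilon<1$.

1. A degree $\mathbf a\le\mathbf 0'$ contains an shh-immune set of upper density at least $1-\varepsilon$ if and only if it is high and PA. It contains an sh-immune set of upper density at least $1-\varepsilon$ if and only if it is high.
2. Such shh-immune sets exist in some degree $\mathbf a<\mathbf 0'$, and in some degree $\mathbf b$ with $\mathbf b''=\mathbf 0''$. The only c.e. degree that computes one is $\mathbf 0'$.

In particular, the Jockusch–Stephan coincidence of sh-immune and shh-immune degrees fails for sets of positive upper density.

**Theorem 3.** Fix $0<\varepsilon<1$. Sets of each of the following kinds exist in exactly the high c.e. degrees:

1. co-c.e. sh-immune sets of upper density at least $1-\varepsilon$;
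2. infinite co-c.e. sets of intrinsic density $0$ that are not hyperimmune.

Part 2 answers the first open question of [A1]. Together, the two parts complete the co-c.e. diagram (Section 5).

**Theorem 4.** For every computable sequence of positive rationals $\varepsilon_n\to0$, there is a cohesive set $G$, of neither high nor PA degree, such that $\rho_n(G)>\varepsilon_n$ for infinitely many $n$.

So the PA clauses in the first two rows of Theorem 1 are not automatic, even for non-high degrees in $\mathbf S$. Also, although Theorem 1 forces the partial densities of a non-PA shh-immune set to tend to $0$, no computable rate holds for all such sets.

## 2. Preliminaries

A function $f$ is *DNC* if $f(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ converges. It is *dominant* if it eventually exceeds each computable function. We write $p_B(n)$ for the $n$th element of $B$. We use the following published facts.

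**(F1)** A degree is PA iff it computes a member of every nonempty computably bounded $\Pi^0_1$ class, iff it computes a $\{0,1\}$-valued DNC function, iff it computes a DNC function with finite range. There is a low PA degree, and there is a PA degree all of whose functions are majorized by computable functions [JSo, J3]. The degree $\mathbf 0'$ is PA, and it is the only c.e. degree computing a DNC function (Arslanov; see [So]).

**(F2)** A degree is high iff it computes a dominant function. Every high c.e. degree contains a co-c.e. cohesive set $B$, and for such a set $p_B$ is dominant [Ma; So, Ch. XI].

**(F3)** Every high degree contains a cohesive set [J2]. Every $\Delta^0_2$ hh-immune set is high [C].

**(F4)** There is an incomplete high c.e. set (Sacks; see [So]), and there is a cohesive set $C$ with $C''\equiv_T\emptyset''$ [JSt]. Both results relativize.

**Lemma 2.1.** An infinite set $A$ is shh-immune (sh-immune) provided that, for every partial (total) computable $\psi$, some $A\cap\psi^{-1}(i)$ is finite.

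*Proof.* If $\psi(A)=\omega$, compose $\psi$ with $\langle i,j\rangle\mapsto i$. Every fibre of the composition meets $A$ in an infinite set. ∎

The next lemma is due to Jockusch and Stephan [JSt]. We include the proof.

**Lemma 2.2.** Let $A$ be non-high. If $A$ is sh-immune, then it is shh-immune. If $A$ is r-cohesive, then it is cohesive.

*Proof.* Suppose $A$ is infinite and not shh-immune. By Lemma 2.1 there is a partial computable $\psi$ with every $A\cap\psi^{-1}(i)$ infinite. Let $f(n)$ be the least $s$ such that, for each $i\le n$, some $x\in A\cap[n,s]$ has $\psi_s(x)=i$.

Since $f\le_T A$, some increasing computable $g$ has $g(n)\ge f(n)$ infinitely often. Put $\theta(x)=\psi_{g(x)}(x)$ if this converges, and $\theta(x)=0$ otherwise. Whenever $g(n)\ge f(n)$, we have $[0,n]\subseteq\theta(A)$. Thus $\theta(A)=\omega$, and $A$ is not sh-immune.

Now let $A$ be r-cohesive, and let $W$ be c.e. with $A\cap W$ infinite. The same argument gives a computable $g$ such that $R=\{x:x\in W_{g(x)}\}$ meets $A$ in an infinite set. Hence almost all of $A$ lies in $R\subseteq W$. ∎

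By (F3) and Lemma 2.2, every high degree is in $\mathbf S$, and **every degree in $\mathbf S$ computes an shh-immune set**.

The next lemma extends Cooper's observation for $\Delta^0_2$ sets [C].

**Lemma 2.3.** An hh-immune set $A$ of $\mathbf 0'$-dominated degree is shh-immune.

*Proof.* Suppose $\psi(A)=\omega$. Let $f(i)$ be the least $s$ such that $\psi_s(x)=i$ for some $x\in A\cap[0,s]$. Majorize $f$ by a function $\lim_t g(i,t)$, with $g$ computable. Restrict $\psi$ to the c.e. set of those $x$ for which there are $i,t$ with $x\le g(i,t)$ and $\psi(x)=i$. This restriction is finite-to-one and still maps $A$ onto $\omega$, a contradiction. ∎

## 3. Positive upper density forces PA degree

**Theorem 3.1.** Every shh-immune set of positive upper density has PA degree.

The proof plays failure to compute a bounded DNC function against failure to compute $\emptyset'$. This idea also underlies the theorem of Greenberg, Miller and Nies on majorizing c.e. martingales [GMN].

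*Proof.* Let $\overline\rho(A)>0$, and suppose that $A$ does not have PA degree. We construct disjoint, uniformly c.e. sets $U_i$, all of which meet $A$.

Let $Q_n=[2^n,2^{n+1})$ and $\lambda_n(Y)=|Y\cap Q_n|/2^n$. If $\lambda_n(A)\to0$, then $A$ has density $0$. So we may fix $\delta=2^{-d}$ such that the $A$-computable set
$$N=\{n:\lambda_n(A)\ge\delta\}$$
is infinite. For $j\in\omega$ put
$$p_j=2^{-(j+d+3)},\qquad k_j=\frac{4}{\delta^2p_j}.$$
Each $k_j$ is an integer, and $\sum_jp_j=\delta/4$.

**Step 1: independent sets.** A *$j$-word* is a finite string over $\{0,\dots,k_j\}$. Computably assign to each pair $(j,w)$, with $w$ a $j$-word, a set $P_{j,w}\subseteq\omega$ of size $j+d+3$, so that distinct pairs receive disjoint sets. Let $H_{j,w}$ consist of the numbers whose binary digits at all positions in $P_{j,w}$ are $0$.

Let $\ell(n)$ be the largest $\ell\le n$ such that $P_{j,w}\subseteq[0,n)$ for all $j<\ell$ and all $j$-words of length at most $\ell$. The function $\ell$ is computable and tends to infinity.

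The lowest $n$ binary digits are independent under $\lambda_n$. Therefore the sets $H_{j,w}$ with $j<\ell(n)$ and $|w|=\ell(n)$ are independent under $\lambda_n$, and $\lambda_n(H_{j,w})=p_j$.

**Step 2: few exceptional words.** For $n\in N$ and $j<\ell(n)$, let $L_{j,n}$ be the set of $j$-words $w$ of length $\ell(n)$ such that
$$\lambda_n(A\cap H_{j,w})<\delta p_j/2.$$
These finite sets are uniformly $A$-computable. We claim that
$$|L_{j,n}|\le k_j. \tag{1}$$
Let $r=|L_{j,n}|$ and $Z=\sum_{w\in L_{j,n}}(p_j-\mathbf 1_{H_{j,w}})$. Taking expectations under $\lambda_n$ gives
$$\mathbb E[\mathbf 1_AZ]\ge r\delta p_j/2,\qquad \mathbb E[Z^2]=rp_j(1-p_j)\le rp_j.$$
By Cauchy–Schwarz, $(r\delta p_j/2)^2\le rp_j$. This proves (1). Note that the bound does not depend on $n$.

**Step 3: the array.** Fix a computable enumeration of $\emptyset'$. For $j=\langle i,m\rangle$ we define a c.e. set $V_j$. If $m\notin\emptyset'$, then $V_j$ is empty.

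Suppose $m$ enters $\emptyset'$ at stage $s$. For each $n\le s$ with $j<\ell(n)$, define a $j$-word $w_{j,n}$ of length $\ell(n)$ by
$$w_{j,n}(e)=\begin{cases}\varphi_{e,s}(e)&\text{if }\varphi_{e,s}(e)\text{ converges to a value}\le k_j,\\0&\text{otherwise,}\end{cases}$$
and enumerate $Q_n\cap H_{j,w_{j,n}}$ into $V_j$.

The sets $V_j$ are uniformly c.e. Make them disjoint by assigning each number to the first $V_j$ in which it appears, and call the resulting sets $V'_j$. Put
$$U_i=\bigcup_mV'_{\langle i,m\rangle}.$$
The sets $U_i$ are disjoint and uniformly c.e.

*Claim.* If $n\in N$, $w_{j,n}$ is defined, and $w_{j,n}\notin L_{j,n}$, then $A$ meets $V'_j$.

Indeed, $\lambda_n(A\cap V_j)\ge\delta p_j/2$. For $j'\ne j$, the set $V_{j'}\cap Q_n$ is either empty or equal to $H_{j',w_{j',n}}\cap Q_n$. Independence therefore gives
$$\lambda_n\Bigl(V_j\cap\bigcup_{j'\ne j}V_{j'}\Bigr)\le p_j\sum_{j'}p_{j'}=\delta p_j/4.$$
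So some element of $A$ belongs to $V_j$ and to no other $V_{j'}$. This element is in $V'_j$, which proves the claim.

**Step 4: every $U_i$ meets $A$.** Let $n(j,e)$ be the least $n\in N$ with $\ell(n)>\max(j,e)$. By (1), we can define
$$f_j(e)=\min\Bigl(\{0,\dots,k_j\}\setminus\{w(e):w\in L_{j,n(j,e)}\}\Bigr).$$
The functions $f_j$ are total and uniformly $A$-computable, and each has finite range. Since $A$ does not have PA degree, none of them is DNC. Searching with oracle $A$, we therefore find for each $j$ numbers $e_j$ and $t(j)\ge n(j,e_j)$ such that
$$\varphi_{e_j,t(j)}(e_j)=f_j(e_j).$$

Fix $i$. Some $m$ enters $\emptyset'$ at a stage $s>t(\langle i,m\rangle)$, since otherwise $A$ would compute $\emptyset'$. Put $j=\langle i,m\rangle$ and $n=n(j,e_j)$. Then $n\le s$ and $j<\ell(n)$, so $w_{j,n}$ is defined, and
$$w_{j,n}(e_j)=f_j(e_j).$$
No word in $L_{j,n}$ has this value at $e_j$. Hence $w_{j,n}\notin L_{j,n}$, and the claim shows that $A$ meets $U_i$. ∎

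## 4. The matching construction

From now on let $I_n=[(n+1)!,(n+2)!)$ and $\mu_n(Y)=|Y\cap I_n|/|I_n|$. Since $|I_n|/(n+2)!\to1$,
$$\overline\rho(Y)\ge\limsup_n\mu_n(Y). \tag{2}$$

**Lemma 4.1.** Let $B$ be shh-immune, $\psi$ partial computable, and $k\ge1$. There is an $i$ such that $\mu_n(\psi^{-1}(i))\le1/k$ for every $n\in B$.

*Proof.* Call $i$ *heavy at $n$* if $\mu_n(\psi^{-1}(i))>1/k$. This relation is c.e., and fewer than $k$ numbers are heavy at each $n$. For $r<k$, let $\theta_r(n)$ be the $r$th number found to be heavy at $n$, counting from $0$, if there is one.

Identify $\omega$ computably with $\omega^k$. The map sending $n$ to the $r$th coordinate of $\theta_r(n)$ is partial computable, so it omits some value $c_r$ on $B$. Then $i=(c_0,\dots,c_{k-1})$ differs from every defined $\theta_r(n)$ with $n\in B$. ∎

**Theorem 4.2.** Let $0<\varepsilon<1$. Every PA degree in $\mathbf S$ contains an shh-immune set of upper density at least $1-\varepsilon$. Every high degree contains an sh-immune set of upper density at least $1-\varepsilon$.

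*Proof.* In either case the given degree $\mathbf a$ computes an shh-immune set $B$. Removing finitely many elements, assume that $(1-\varepsilon)|I_n|\ge2$ for $n\in B$. Fix a computable sequence of positive integers $k_e$ with $\sum_e1/k_e\le\varepsilon$, and write $U_{e,i}=\varphi_e^{-1}(i)$.

Let $i_e$ be the least $i$ such that $\mu_m(U_{e,i})\le1/k_e$ for all $m\in B$. It exists by Lemma 4.1. Let $i(e,n)$ be the least $i$ such that the stage-$n$ approximation to $U_{e,i}$ satisfies this inequality for all $m\in B\cap[0,n]$. The function $i(e,n)$ is $B$-computable. It converges to $i_e$, because every smaller candidate is eventually refuted.

Let $T(e,i,n)$ consist of the first $\lfloor|I_n|/k_e\rfloor$ elements enumerated into $U_{e,i}\cap I_n$, or of all its elements if there are fewer. These sets are uniformly c.e., and
$$T(e,i_e,n)=U_{e,i_e}\cap I_n\qquad(n\in B). \tag{3}$$

Choose uniformly $\mathbf a$-computable sets $C(e,i,n)\subseteq I_n$ with $\mu_n(C(e,i,n))\le1/k_e$, as follows.

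- *PA case.* Require $T(e,i,n)\subseteq C(e,i,n)$ for all $e,i,n$. The assignments meeting these requirements form a computably bounded $\Pi^0_1$ class. It contains $T$, so $\mathbf a$ computes a member.
- *High case.* Let $f$ be an $\mathbf a$-computable dominant function, and let $C(e,i,n)$ be the part of $T(e,i,n)$ enumerated by stage $f(n)$. If $\varphi_e$ is total, its convergence time on $I_n$ is computable in $n$. So $C(e,i_e,n)=T(e,i_e,n)$ for almost all $n$.

Define the $\mathbf a$-computable set
$$A_0=\bigcup_{n\in B}\Bigl(I_n\setminus\bigcup_{e\le n}C(e,i(e,n),n)\Bigr).$$
For $n\in B$ we have $\mu_n(A_0)\ge1-\varepsilon$. By (3), $A_0\cap U_{e,i_e}$ is finite. This holds for every $e$ in the PA case, and for every total $\varphi_e$ in the high case.

To obtain degree exactly $\mathbf a$, fix a set $X\in\mathbf a$. For each $r$, delete the largest element of $A_0\cap I_{p_B(r)}$ if necessary, so that the number of elements left in that block has parity $X(r)$. Call the result $A$.

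Then $B=\{n:A\cap I_n\ne\emptyset\}$, so $A\equiv_TX$. By (2), $\overline\rho(A)\ge1-\varepsilon$. Lemma 2.1 gives the required immunity. ∎

**Proof of Theorem 1.** The implication $1\Rightarrow2$ is immediate.

For $2\Rightarrow3$, note that the three properties are invariant under computable permutations. So $\mathbf a$ computes a set $A$ with property $\mathcal P$ and positive upper density. If $A$ is shh-immune, then $\mathbf a\in\mathbf S$, and $\mathbf a$ is PA by Theorem 3.1. The sh-immune case reduces to this one by Lemma 2.2, unless $\mathbf a$ is high. The hh-immune case reduces to it by Lemma 2.3 whenever $\mathbf a$ is $\mathbf 0'$-dominated.

For $3\Rightarrow1$, Theorem 4.2 leaves only the hh-immune case with $\mathbf a$ not $\mathbf 0'$-dominated. Here we use a classical sparseness argument (compare [J1]). Choose a strictly increasing $f$ of degree $\mathbf a$ that no $\mathbf 0'$-computable function majorizes. The set $A=\bigcup_rI_{f(r)}$ has degree $\mathbf a$ and upper density $1$.

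Suppose a finite-to-one partial computable $\psi$ maps $A$ onto $\omega$. Then $g(x)=\max\psi^{-1}([0,x])$ is nondecreasing and $\mathbf 0'$-computable, and $A$ has at least $x+1$ elements in $[0,g(x)]$. The blocks $I_{f(0)},\dots,I_{f(r)}$ lie below $(f(r)+2)!$, so
$$f(r+1)\le g\bigl((f(r)+2)!\bigr).$$
Iterating this bound gives a $\mathbf 0'$-computable majorant of $f$, a contradiction. Thus $A$ is hh-immune.

This also proves one direction of the final assertion. For the other, an hh-immune set of $\mathbf 0'$-dominated degree is shh-immune. As in [DJS], it then misses one of the positive-density sets $\{2^i(2m+1):m\in\omega\}$, so its upper density is less than $1$. ∎

**Proof of Corollary 2.** By (F3) and Lemma 2.2, a degree below $\mathbf 0'$ is in $\mathbf S$ iff it is high. This gives part 1.

For part 2, relativize (F4) to a low set $P$ of PA degree. The first statement of (F4) gives a high degree $\mathbf a$ with $\deg P\le\mathbf a<\mathbf 0'$. The second gives a cohesive set $C$ such that $\mathbf b=\deg(C\oplus P)$ satisfies $\mathbf b''=\mathbf 0''$. Both $\mathbf a$ and $\mathbf b$ are PA degrees in $\mathbf S$. The assertion about c.e. degrees follows from (F1) and Theorem 1. ∎

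## 5. Co-c.e. sets

**Proof of Theorem 3.** A co-c.e. sh-immune set is high by Lemma 2.2 and (F3). An infinite set of intrinsic density $0$ is high or computes a DNC function [A2]. If it is co-c.e., it is therefore high by (F1).

For existence, fix a high c.e. degree, and take a co-c.e. cohesive set $B$ in it. For a computable sequence of finite blocks, say that $e$ is *timely at $n$* if $e\le n$ and $\varphi_e$ converges on every element of the $n$th block within $p_B(n)$ steps. This relation has three properties:

- It is $B$-computable.
- It is c.e., because $p_B$ has a computable approximation from below.
- If $\varphi_e$ is total, then $e$ is timely at almost every $n$, because $p_B$ is dominant.

**Part 1.** Use the blocks $I_n$ and the numbers $k_e$ of Section 4. If $\varphi_e$ converges on all of $I_n$, let $c_e(n)$ be the least $i<k_e$ with $\mu_n(\varphi_e^{-1}(i))\le1/k_e$. Such an $i$ exists because the fibres are disjoint. Put
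$$A=\bigcup_{n\in B}\Bigl(I_n\setminus\bigcup_{e\text{ timely at }n}\varphi_e^{-1}(c_e(n))\Bigr).$$
This set is co-c.e. and $B$-computable. For $n\in B$ we have $\mu_n(A)\ge1-\varepsilon$. Hence $\overline\rho(A)\ge1-\varepsilon$ and $B=\{n:A\cap I_n\neq\emptyset\}$, so $A\equiv_TB$.

If $\varphi_e$ is total, then $c_e$ is computable with finite range. By cohesiveness it takes a single value $i$ on almost all of $B$. Thus $A\cap\varphi_e^{-1}(i)$ is finite, and $A$ is sh-immune by Lemma 2.1.

**Part 2.** Use consecutive intervals $J_n$ partitioning $\omega$, with $|J_n|=3\cdot2^{n(n+1)}$. Initially every element of $J_n$ is retained. Handle the following c.e. events one at a time, each at most once.

- When $e$ is found to be timely at $n$, list the retained elements $x\in J_n$ in lexicographic order of $(\varphi_e(x),x)$. Keep only those in positions $2^n,2\cdot2^n,3\cdot2^n,\dots$, counting from $1$.
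- When $n$ is enumerated into the complement of $B$, keep only the first third of the retained elements of $J_n$.

Let $A$ be the co-c.e. set of permanently retained elements.

For each $n$ there are at most $n+1$ events of the first kind. So all the divisions are exact and $A\cap J_n\ne\emptyset$. In particular, $A$ is infinite and not hyperimmune.

The oracle $B$ decides which events occur, so $A\le_TB$. Conversely, $n\in B$ iff $3$ divides $|A\cap J_n|$.

Let $\pi=\varphi_e$ be a computable permutation. If $e$ is timely at $n$, then for every $t$,
$$|\{x\in A\cap J_n:\pi(x)<t\}|\le2^{-n}\,|\{x\in J_n:\pi(x)<t\}|.$$
For every sufficiently large $m$, summing over $n\ge m$ gives
$$|\pi(A)\cap[0,t)|\le\sum_{n<m}|J_n|+2^{-m}t\qquad\text{for all }t.$$
Therefore $\overline\rho(\pi(A))=0$. ∎

**The co-c.e. diagram.** For infinite co-c.e. sets, intrinsic density $0$ follows from each of cohesiveness, quasicohesiveness, r-cohesiveness, (s)hh-immunity and dense immunity [A1]. By part 1 it follows from none of the remaining classical properties: sh-immunity, finite strong hyperimmunity, hyperimmunity and immunity. By part 2, immunity is the only one of all these properties that it implies, since each of the others implies hyperimmunity.

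This also locates *intrinsic lower density $0$*. That property follows from hyperimmunity and from intrinsic density $0$, and it implies immunity [A1]. The first two implications are strict by Theorem 3. The last is strict because there is a co-c.e. immune set of density $1$ (see [DJS]).

## 6. Sharpness: proof of Theorem 4

We use Mathias forcing with partition-large classes. The method comes from Liu's work on avoiding PA degrees [L] and from Dorais [D] and Monin and Patey [MP]. Here we need to avoid high degrees and PA degrees simultaneously, while keeping the prescribed partial densities.

By (F1), fix a set $P$ of PA degree such that every $P$-computable function is majorized by a computable function.

### 6.1. Tests

A *test* is a class of the form
$$\mathcal A=\{Y\subseteq\omega:D\subseteq Y\text{ for some }D\in W\},$$
where $W$ is a c.e. set of finite sets. No oracle is allowed in the enumeration of $W$. Tests are effectively closed under finite intersections and c.e. unions.

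A test is *$k$-large* if every partition of $\omega$ into $k$ possibly empty sets has a part in the test. The partitions witnessing failure form a $\Pi^0_1$ subclass of $k^\omega$. By compactness, $k$-largeness is a c.e. property of $k$ and an index for the test. Also by compactness, if an increasing union of tests is $k$-large, then so is one of its terms.

A family of tests is *consistent* if each finite intersection of its members is $k$-large for every $k$.

A family is consistent iff some ultrafilter on $\omega$ is contained in all its members. For the forward direction, consider the sets that lie outside some member of the family. By consistency and upward closure, no finitely many of them cover $\omega$, so some ultrafilter contains none of them. The converse holds because an ultrafilter contains a part of every finite partition.

For a finite set $E$, the notation $\Phi^E(n){\downarrow}$ will mean that the computation makes no query above $\max E$, and no query at all if $E$ is empty. Write $E<D$ if every element of $E$ is less than every element of $D$. For a c.e. set $R$, define the test
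$$\mathcal C_\Phi(E,n,R)=\{Y:\text{some finite }D\subseteq Y\text{ has }E<D\text{ and }\Phi^{E\cup D}(n){\downarrow}\in R\}.$$

### 6.2. The ultrafilter

We build an increasing sequence of consistent families of tests, each with a $P$-computable list of indices. The first family consists of the tests
$$\mathcal D_m=\{Y:(\exists n>m)\ |Y\cap[m,n)|>\varepsilon_nn\}\qquad(m\in\omega).$$
It is consistent, because every finite partition has a part of positive upper density, and such a part lies in every $\mathcal D_m$.

We then perform the following countably many tasks, one at a time.

**Task for a test $\mathcal A$.** Add $\mathcal A$ if the family remains consistent.

**Task for $(\Phi,F,X)$**, where $\Phi$ is a Turing functional, $F$ is finite, $X\le_TP$ is infinite, and $F<X$. Using $P$, list the current family as $(\mathcal L_r)$, and list the finite sets $E$ with $F\subseteq E\subseteq F\cup X$ as $(E_r)$.

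If adding all the tests $\mathcal C_\Phi(E_r,n,\omega)$ would make the family inconsistent, do nothing. Otherwise call the triple *good*. By compactness, $P$ then computes a function $b$ such that
$$\bigcap_{r\le n}\bigl(\mathcal L_r\cap\mathcal C_\Phi(E_r,n,[0,b(n)])\bigr) \tag{4}$$
is $(n+1)$-large for each $n$. Choose a computable $g\ge b$, and add the tests
$$\bigcup_{n\ge m}\mathcal C_\Phi(E_r,n,[0,g(n)])\qquad(r,m\in\omega). \tag{5}$$
These are tests because $g$ is computable, and $P$ can list their indices. Every finite intersection from the enlarged family contains (4) for all sufficiently large $n$. So the enlarged family is consistent.

The union of all these families is consistent. Let $\mathcal U$ be an ultrafilter contained in all its members. The tests $\mathcal D_m$ ensure that $\mathcal U$ is nonprincipal. It has two further properties.

**(U1)** If $\mathcal A$ is a test and $\mathcal U\not\subseteq\mathcal A$, then there are a test $\mathcal L\supseteq\mathcal U$ and a number $k$ such that $\mathcal L\cap\mathcal A$ is not $k$-large.

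This holds because $\mathcal A$ was not added at its task.

**(U2)** If $\mathcal L,\mathcal A$ are tests, $\mathcal L\supseteq\mathcal U$, and $\mathcal L\cap\mathcal A$ is not $k$-large, then some $P$-computable $Y\in\mathcal U$ lies outside $\mathcal A$.

Indeed, $P$ computes a partition witnessing the failure of $k$-largeness. The part that is in $\mathcal U$ belongs to $\mathcal L$, and hence not to $\mathcal A$.

### 6.3. The generic set

A condition is a pair $(F,X)$ with $F$ finite, $F<X$, $X\in\mathcal U$ and $X\le_TP$. A condition $(E,Y)$ extends $(F,X)$ if $F\subseteq E\subseteq F\cup X$ and $Y\subseteq X$. Since $\mathcal U$ is nonprincipal, we may add any finite subset of $X$ to $F$, provided we remove an initial segment of $X$.

Take a filter meeting the countably many dense sets described below. Let $G$ be the union of its finite parts.

**Partial densities.** Given $(F,X)$ and $m$, we have $X\in\mathcal D_m$. Adding a suitable $X\cap[m,n)$ to $F$ forces $\rho_n(G)>\varepsilon_n$ for some $n>m$. In particular, $G$ is infinite.

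**$G$ is r-cohesive.** For a computable set $R$, intersect $X$ with whichever of $R$ and its complement is in $\mathcal U$.

**$G$ does not have PA degree.** Fix $\Phi$ and a condition $(F,X)$. For $v<2$ put $\mathcal A_{n,v}=\mathcal C_\Phi(F,n,\{v\})$, and consider the test
$$\mathcal A=\bigcup\{\mathcal A_{n,v}:v<2,\ \varphi_n(n){\downarrow}=v\}.$$
If $X\in\mathcal A$, then some extension forces $\Phi^G(n)=\varphi_n(n)$ for some $n$.

Otherwise (U1) gives $\mathcal L\supseteq\mathcal U$ and $k$ such that $\mathcal L\cap\mathcal A$ is not $k$-large. We claim that for some $n$, neither $\mathcal L\cap\mathcal A_{n,0}$ nor $\mathcal L\cap\mathcal A_{n,1}$ is $k$-large. If not, a search yields a total computable $v:\omega\to\{0,1\}$ with every $\mathcal L\cap\mathcal A_{n,v(n)}$ $k$-large. When $n$ is an index for $v$, we have $\mathcal A_{n,v(n)}\subseteq\mathcal A$, which is a contradiction.

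For the $n$ given by the claim, (U2) provides $P$-computable $Y_0,Y_1\in\mathcal U$ with $Y_0\notin\mathcal A_{n,0}$ and $Y_1\notin\mathcal A_{n,1}$. The condition $(F,X\cap Y_0\cap Y_1)$ forces that $\Phi^G(n)$ does not converge to $0$ or $1$.

In both cases, $\Phi^G$ is not a $\{0,1\}$-valued DNC function.

**$G$ is not high.** Fix $\Phi$ and a condition $(F,X)$.

Suppose first that $(\Phi,F,X)$ is not good. Then $\mathcal U\not\subseteq\mathcal C_\Phi(E,n,\omega)$ for some $n$ and some finite $E$ with $F\subseteq E\subseteq F\cup X$. By (U1) and (U2), some $P$-computable $Y\in\mathcal U$ lies outside this test. The extension
$$\bigl(E,\{x\in X\cap Y:E<\{x\}\}\bigr)$$
forces $\Phi^G(n)$ to diverge.

Suppose instead that the triple is good, and let $g$ be its computable function. For every extension $(E,Y)$ and every $m$, we have $E=E_r$ for some $r$, and $Y$ lies in the corresponding test (5). So the conditions forcing $\Phi^G(n)\le g(n)$ for some $n\ge m$ are dense below $(F,X)$.

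Hence no $\Phi^G$ is a total dominant function, and $G$ is not high by (F2).

Finally, $G$ is r-cohesive and not high, so it is cohesive by Lemma 2.2. ∎
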